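# Sharp asymptotics for the crossing speeds of a random walk in a random potential on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple random walk on ℤ is killed by an i.i.d. potential, equal to $M$ with probability $p$ and to $0$ otherwise, and is conditioned to reach a remote point. Kosygina found the leading order of the logarithm of its annealed speed as $p\to0$ or $M\to\infty$. We find the speed itself, with its prefactor and a convergent series of corrections, up to an exponentially small relative error. We also determine the speed up to absolute constants for all $(p,M)$, treat general sparse potentials, and prove Kosygina's conjecture on weak potentials. For her open problem, we prove that the quenched speed increases with $M$ for every $p$, and that the annealed speed has a single maximum when $p$ is close to $1$.

## 1. Introduction

Let $V(k)$, $k\in\mathbb Z$, be i.i.d. copies of $V\ge0$, where $\mathbb P(V>0)>0$ and $\mathbb EV<\infty$. Let $(S_n)$ be the simple random walk from $0$, with expectation $E$ and hitting times $\tau_y$. The *killed walk* dies with probability $1-e^{-V(k)}$ at each visit to $k$. Put
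$$Z_y=E\big[e^{-\sum_{n<\tau_y}V(S_n)}\big],\qquad T_y=Z_y^{-1}E\big[\tau_y\,e^{-\sum_{n<\tau_y}V(S_n)}\big].$$
The quenched and annealed crossing speeds are defined by
$$\frac1{v^{\rm que}}=\lim_{y\to\infty}\frac{T_y}y\quad\text{a.s.},\qquad \frac1{v^{\rm ann}}=\lim_{y\to\infty}\frac{\mathbb E[Z_yT_y]}{y\,\mathbb EZ_y}.$$
In the *Bernoulli case*, $\mathbb P(V=M)=p=1-\mathbb P(V=0)$, we write
$$b=\frac1{2(e^M-1)},\qquad K=\frac{2(1-p)(e^M-1)}p .$$

### Previous results

Kosygina and Mountford [KM] proved that $v^{\rm ann}$ exists and is positive. To my knowledge, the best asymptotic results are those of Kosygina [Ko, Theorems 1.1 and 1.2]. She proved that, as $p\to0$ or $M\to\infty$,
$$-\log v^{\rm ann}\sim K,\qquad v^{\rm que}\sim\frac{3p}{2-p+2p^2}.\tag{1}$$
The first relation determines $v^{\rm ann}$ only up to a factor $e^{o(K)}$.

Motivated by results on Lyapunov exponents [KMZ], she conjectured that both speeds in the potential $\gamma V$ are asymptotic to $\sqrt{2\gamma\mathbb EV}$ as $\gamma\to0$. She also asked whether, for fixed $p$, $v^{\rm que}$ increases strictly with $M$ and $v^{\rm ann}$ has a single maximum [Ko, §1.2]. The later work [Ku] on Bernoulli potentials concerns Lyapunov exponents rather than speeds.

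### New results

Throughout, $c,C,K_0,M_0$ and the constants in $O(\cdot)$ and $\asymp$ are absolute. The symbol $\mathbf E$ denotes expectation over auxiliary variables. Define
$$H(a)=\sum_{r\ge1}\Big(\frac1r-\frac1{r+a}\Big),\qquad J(d)=\sum_{r\ge1}\frac{1-e^{-d/r}}r,\qquad F(K)=\frac13\Big(e^K+\frac{2K}{e^K-1}\Big).$$
Let $\zeta_0,\zeta_1,\dots$ be i.i.d. with density $\pi^{-1}e^{-|z|^2}$ on $\mathbb R^2$, and put
$$a_k=a_k(M)=\mathbf E\prod_{j=1}^k\Big(H(2b)-J\big(b|\zeta_j-\zeta_{j-1}|^2\big)\Big).$$

**Theorem 1.** Consider the Bernoulli case with $0<p<1$ and $M>0$.

(a) We have $|a_k|\le(Ce^{-M})^k$. Whenever $K\ge K_0$,
$$v^{\rm ann}=3\exp\Big\{-H(2b)-\frac{K}{1+\sum_{k\ge2}a_kK^{-k}}\Big\}\big(1+O(Ke^{-K})\big).$$
In particular,
$$v^{\rm ann}=3\,e^{-K-H(1/(e^M-1))}\Big(1+\frac{a_2}K+O(K^{-2})\Big).$$

(b) For $M\ge M_0$ and all $p$, we have $1/v^{\rm ann}=F(K)\,(1+O(e^{-M}))$.

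(c) If $M\to0$ and $K\to K_*\in(0,\infty)$, then $v^{\rm ann}\sim M\int\Phi_*^2\big/\int|z|^2\Phi_*^2$. Here $\Phi_*$ is the ground state of $-\frac14\nabla^2-K_*^{-1}e^{-|z|^2}$ on $\mathbb R^2$.

(d) For all $p$ and $M$, with $\hat M=\min(M,1)$,
$$v^{\rm ann}\asymp\Big(\hat M+\sqrt{p\hat M}\Big)e^{-K}.$$

For example, $v^{\rm ann}\sim3e^{1-2/p}$ when $M=\log2$ and $p\to0$, and $v^{\rm ann}\sim3e^{-K}$ when $p$ is fixed and $M\to\infty$. Unlike (1), part (a) also allows $M\to0$.

For a general potential, set $W=2(e^V-1)$ and $q=\mathbb P(V=0)$. When $q>0$ and $\mathbb E[1/W;V>0]<\infty$, define
$$K=\frac q{\mathbb E[1/W;V>0]}.$$
Let $B,B'$ be independent size-biased versions of $1/W$ given $V>0$. In the Bernoulli case $K$ is as before and $B=b$.

**Theorem 2.** Consider a sequence of laws of $V$ for which $K\to\infty$ and the laws of $B$ are tight. Then $-\log v^{\rm ann}\sim K$. If $\log(1+B)$ is uniformly integrable, then
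$$v^{\rm ann}\sim3\exp\{-K-\mathbf EH(B+B')\}.$$
Suppose in particular that $V=Y$ with probability $p$ and $V=0$ otherwise, where $Y>0$ has a fixed law with $\mathbb E[1/Y]<\infty$. As $p\to0$, $e^Kv^{\rm ann}\to3e^{-\mathbf EH(B+B')}$. This limit is positive if and only if $\mathbb E[Y^{-1}\log_+(1/Y)]<\infty$.

**Theorem 3.** Suppose that $\lambda=\mathbb EV\to0$ and $\mathbb E[V\min(1,V/\sqrt\lambda)]=o(\lambda)$. Then $v^{\rm ann}\sim v^{\rm que}\sim\sqrt{2\lambda}$.

By dominated convergence the hypothesis holds for $\gamma V$ as $\gamma\to0$, so Kosygina's conjecture follows. It also holds in the Bernoulli case when $M/p\to0$. Thus Theorems 1 and 3 give an asymptotic equivalent for $v^{\rm ann}$ in every regime in which $(p,M)$ leaves the compact subsets of $(0,1]\times(0,\infty)$.

**Theorem 4.** Consider the Bernoulli case.

(a) For every $p$, the function $M\mapsto1/v^{\rm que}$ is completely monotone and strictly decreasing. Moreover,
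$$0\le\frac1{v^{\rm que}}-\frac{2-p+2p^2}{3p}\le\frac1{e^M-1}.$$

(b) There is $p_0<1$ such that, for $p_0<p<1$, $v^{\rm ann}$ is strictly increasing in $M$ on an interval $(0,M^*]$ and strictly decreasing on $[M^*,\infty)$. As $p\to1$,
$$M^*=\tfrac12\log\frac3{4(1-p)}+o(1).$$

I do not prove the single-maximum property for all $p$. That part of Kosygina's problem remains open.

### Method

We use Knight's description of local times [Kn] and the resulting transfer matrix, as Greven and den Hollander did for self-repellent walks [GH]. We then rewrite the matrix as an operator on the plane, a simple instance of the Gaussian-field representation of random walks [BFS]. For large $K$, its leading eigenfunction is a weakly bound state in two dimensions, which we study by the Birman–Schwinger method of Simon [Si]. The logarithmic series that appears here was anticipated by a heuristic in [Ko, §3.2].

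## 2. Exact formulas for the speeds

### 2.1 The quenched speed

Let $u_k$ be the probability that the killed walk from $k$ reaches $k+1$, and let $\rho_k=1/(1-u_k)$. A first-step decomposition gives $u_k=(2+W(k)-u_{k-1})^{-1}$, that is,
$$\rho_k=1+\frac1{W(k)+1/\rho_{k-1}}.\tag{2}$$
Hence $\rho_k\le1+\min(\rho_{k-1},1/W(k))$, so $\rho_k$ has exponential tails.

Let $G(k)$ be the expected number of visits to $k$ by the killed walk from $k$, including time $0$. With $\rho=\rho_{k-1}$ and $\rho'$ its analogue to the right of $k$,
$$G(k)=\frac{2+W(k)}{W(k)+1/\rho+1/\rho'}\le2\rho.\tag{3}$$
Let $G_y(k)$ be the same expectation for the walk stopped at $y$.

Now condition the killed walk from $0$ to reach $y$. By the Markov property and $Z_y=u_0\cdots u_{y-1}$, its expected number of visits to $k$ before $\tau_y$ equals $G_y(k)$ if $0\le k<y$. It is at most $G(k)u_k\cdots u_{-1}$ if $k<0$. Therefore
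$$T_y=\sum_{k=0}^{y-1}G_y(k)+T_y^-,\qquad 0\le T_y^-\le\Theta:=\sum_{k<0}2\rho_{k-1}e^{-V(k)-\dots-V(-1)}.\tag{4}$$
By independence, $\mathbb E\Theta<\infty$.

For $k\le y-l$ we have $G_{k+l}(k)\le G_y(k)\le G(k)$. Apply the ergodic theorem and let $l\to\infty$. This gives a version of the classical Thouless formula:
$$\frac1{v^{\rm que}}=\mathbb EG(0)=\sum_{n\ge0}\mathbb EE\big[e^{-\sum_{j<n}V(S_j)};S_n=0\big].\tag{5}$$

Both $Z_y$ and $G_y(k)$ are decreasing functions of the potential. By Harris's inequality, $\mathbb E[Z_yG_y(k)]\ge\mathbb EZ_y\,\mathbb EG_y(k)$. Together with Jensen's inequality in (5), this yields
$$v^{\rm ann}\le v^{\rm que}\le\sqrt{1-e^{-2\mathbb EV}}.\tag{6}$$

**Proof of Theorem 4(a).** By (5), $1/v^{\rm que}$ is a nonconstant power series in $e^{-M}$ with nonnegative coefficients. This proves the first claim.

If $V(0)=M$, then $1\le G(0)\le1+2b$ by (3). If $V(0)=0$, let $n,n'$ be the distances to the nearest obstacles on the two sides. By (2), $\rho\in[n,n+b]$ and $\rho'\in[n',n'+b]$. The two partial derivatives of $G(0)=2\rho\rho'/(\rho+\rho')$ are positive and sum to at most $2$. Hence
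$$0\le G(0)-\frac{2nn'}{n+n'}\le2b.$$
It remains to note that
$$p+\sum_{n,n'\ge1}p^2(1-p)^{n+n'-1}\frac{2nn'}{n+n'}=p+p^2\sum_{l\ge1}(1-p)^{l-1}\frac{l^2-1}3=\frac{2-p+2p^2}{3p}.\qquad\square$$

### 2.2 The transfer matrix

On $\ell^2(\{0,1,\dots\})$ define $(Ng)_i=ig_i$ and
$$P_{ij}=\binom{i+j}i2^{-i-j-1},\qquad A_{ij}=P_{ij}\,L(i+j+1),\qquad L(n)=\mathbb Ee^{-nV}.$$
Row $i$ of $P$ is the law of a sum of $i+1$ independent geometric variables of mean $1$. Since $P$ is symmetric and stochastic, $\|P\|\le1$. With $p_i(s)=e^{-s}s^i/i!$,
$$A_{ij}=\int_0^\infty p_ip_j\,\mathbb Ee^{-Ws}\,ds,\qquad (i+j+1)A_{ij}=\int_0^\infty p_ip_j\,s\,\mathbb E[(2+W)e^{-Ws}]\,ds.\tag{7}$$
In particular, $A$ is positive semidefinite.

Let $D_k$ count the steps $k\to k-1$ of the simple walk before $\tau_y$. Knight's theorem says that $D_y=0,D_{y-1},\dots,D_0$ is a Markov chain with transition matrix $P$. In particular, $(P^n)_{00}=1/(n+1)$ by gambler's ruin. Write $\mathbf 1_0$ for the unit vector at $0$.

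**Lemma 5.** The essential spectrum of $A$ lies in $[0,q]$. The norm $\theta=\|A\|$ exceeds $q$ and is a simple eigenvalue, with a positive unit eigenvector $f$.

*Proof.* Deleting the finitely many entries with $i+j<n$ from $A-qP$ leaves an operator of norm at most $L(n)-q$, which tends to $0$. So $A-qP$ is compact.

If $q=0$, then clearly $\theta>q$. If $q>0$, take $x<1$ and $g=\sum_{n\ge0}x^nP^n\mathbf 1_0$. Coordinatewise,
$$Ag\ge\frac qx(g-\mathbf 1_0)+\frac{L(1)-q}2\,g_0\mathbf 1_0.$$
Since $g_0\to\infty$ as $x\uparrow1$, we have $Ag\ge(q/x)g$ for some $x<1$. Thus $\theta>q$. The remaining claims follow because all entries of $A$ are positive. $\square$

The next bound is of Agmon type.

**Lemma 6.** Let $Ag=\vartheta g$, with $g$ real and $\|g\|=1$. If $R\ge1$ is an integer and $\eta=\vartheta-L(R)>0$, then $\|N^2g\|\le C(R+1/\eta)^2$.

*Proof.* Fix $l\in\mathbb N$ and let $\chi_i=\min((i-R)_+,l)$. For $s=1,2$,
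$$\sum_jP_{ij}(\chi_j-\chi_i)^{2s}\le C(R+\chi_i)^s.$$
For $i\le R+l$ this follows from $\sum_jP_{ij}(j-i)^{2s}\le C(1+i)^s$. For $i>R+l$ the sum is at most its value at $i=R+l$, because $(l-\chi_j)^{2s}$ decreases in $j$ and the rows of $P$ increase stochastically. Consequently,
$$\sum_jP_{ij}(\chi_j^2-\chi_i^2)^2\le C(R+\chi_i)^3.$$

Put $\Sigma=\|\chi^2g\|^2$. On the support of $\chi$ we have $A_{ij}\le L(R)P_{ij}$. Using also $2|g_ig_j|\le g_i^2+g_j^2$ and Hölder's inequality,
$$\eta\Sigma\le\langle\chi^2g,(\vartheta-A)\chi^2g\rangle=\frac12\sum_{i,j}A_{ij}(\chi_i^2-\chi_j^2)^2g_ig_j\le C(R^3+\Sigma^{3/4}).$$
Hence $\Sigma\le C(R+1/\eta)^4$. Let $l\to\infty$. $\square$

Since $L(R)\to q<\theta$, we get $N^2f\in\ell^2$, and hence $\sum_jf_j<\infty$.

**Proposition 7.** We have $1/v^{\rm ann}=1+2m$, where $m=\langle f,Nf\rangle$.

*Proof.* A site $k\in[0,y)$ is visited $1+D_k+D_{k+1}$ times, and there are $D_0$ excursions to the left of $0$. Therefore
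$$\mathbb EZ_y=\langle\mathbf 1_0,A^yw\rangle,\qquad w_j=\mathbb E\,u_{-1}^j.$$
Here $\|w\|^2\le\sum_jw_j=\mathbb E\rho_{-1}<\infty$. The annealed mean of $D_k$ is
$$\frac{\langle NA^{y-k}\mathbf 1_0,A^kw\rangle}{\langle\mathbf 1_0,A^yw\rangle}.$$
By Lemma 5, $\theta^{-n}A^n$ converges in norm to the projection onto $f$. Also $0\le\theta^{-n}A^n\mathbf 1_0\le f/f_0$, so $\theta^{-n}NA^n\mathbf 1_0\to f_0Nf$ in $\ell^2$ by dominated convergence. The displayed ratio is therefore bounded, and tends to $m$ as $k\to\infty$ and $y-k\to\infty$.

For the negative half-line, bound $Z_y$ by setting the potential there to zero. The result is independent of $\Theta$, so
$$\mathbb E[Z_yT_y^-]\le\mathbb E\Theta\sum_j(A^y)_{0j}\le\theta^y\,\mathbb E\Theta\sum_jf_j/f_0.$$
After division by $\mathbb EZ_y$ this is bounded in $y$. $\square$

## 3. Passage to the plane

Assume that $q>0$ and $\mathbb E[1/W;V>0]<\infty$. Integrals, densities and convolutions on $\mathbb R^2$ refer to Lebesgue measure divided by $\pi$. The functions $\gamma_r(z)=r^{-1}e^{-|z|^2/r}$ are then probability densities, and $\gamma_r*\gamma_{r'}=\gamma_{r+r'}$.

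Let $\mu=\mathbf E\gamma_B$. By the definitions of $K$ and $B$,
$$\mathbb Ee^{-W|z|^2}=q\,(1+\mu(z)/K).$$
For $x\in(0,1)$ write
$$\delta=1-x,\qquad t=\log(1/\delta),\qquad J_x(d)=\sum_{r\ge1}x^r\frac{1-e^{-d/r}}r.$$
Let $\mathcal R_x$ be the Hilbert–Schmidt operator on $L^2(\mu)$ with the positive kernel
$$\sum_{r\ge1}x^r\gamma_r(z-z')=t-J_x(|z-z'|^2).$$

**Proposition 8.** Let $x=q/\theta$. Then $\|\mathcal R_x\|=K$, and there is $\varphi$ with
$$\mathcal R_x\varphi=K\varphi,\qquad\int\varphi\mu=1,\qquad0<\varphi\le t/K.\tag{8}$$
Let $\xi,\xi'$ be independent with density $\sigma=\varphi\mu$, and let $d=|\xi-\xi'|^2$. Then $1/v^{\rm ann}=(I_1+I_2)/I_0$, where
$$I_0=\sum_{n\ge1}x^n\,\mathbf Ee^{-d/n},$$
$$I_1=\sum_{n\ge1}x^n\,\mathbf E\Big[e^{-d/n}\Big(\frac{n^2-1}{3n}+\frac2n\sum_{r=0}^{n-1}\Big|\frac{(n-r)\xi+r\xi'}n\Big|^2\Big)\Big],$$
$$I_2=K\,\mathbf E\int\frac{|z|^2}B\,\varphi^2\gamma_B\le\frac{t^2}K.$$

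*Proof.* Let $\psi(z)=\sum_if_ip_i(|z|^2)$, a bounded positive radial function. The average of $e^{-|z-z'|^2}$ over the direction of $z'$ is $\sum_ip_i(|z|^2)p_i(|z'|^2)$. So (7) and $Af=\theta f$ give
$$\psi=x\,\gamma_1*\big((1+\mu/K)\psi\big).$$
Iterating, $K\psi=\sum_{r\ge1}x^r\gamma_r*(\psi\mu)=\mathcal R_x\psi$. Normalising $\psi$ gives (8), the upper bound holding because the kernel is at most $t$. A positive eigenfunction of a positive symmetric kernel belongs to the top eigenvalue, so $\|\mathcal R_x\|=K$.

Put $\Phi=K\varphi=\sum_{r\ge1}x^r\gamma_r*\sigma$. By Proposition 7,
$$\frac1{v^{\rm ann}}=\frac{\sum_{i,j} f_i(i+j+1)A_{ij}f_j}{\sum_{i,j} f_iA_{ij}f_j}.$$
Using (7) and $\Phi\mu/K=\sigma$, this becomes
$$\frac1{v^{\rm ann}}=\frac{2\int|z|^2(\Phi+\sigma)\Phi+I_2}{\int(\Phi+\sigma)\Phi}.$$
Now $\Phi+\sigma=\sum_{r\ge0}x^r\gamma_r*\sigma$, where $\gamma_0$ is the Dirac mass. Expand both products using
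$$\gamma_r(z-\xi)\,\gamma_{n-r}(z-\xi')=\gamma_n(\xi-\xi')\;\gamma_{r(n-r)/n}\Big(z-\frac{(n-r)\xi+r\xi'}n\Big).$$
We have $\int|z|^2\gamma_a(z-z_0)=a+|z_0|^2$ and $\sum_{r<n}r(n-r)=(n^3-n)/6$. So the denominator is $I_0$, and the first term of the numerator is $I_1$. $\square$

## 4. Large $K$

### Proof of Theorem 1(a)

Here $\mu=\gamma_b$. Under $\mu\otimes\mu$, $|z-z'|^2=b\Delta$, where $\Delta$ is exponential with mean $2$. Hence $J(b\Delta)$ has mean $h:=H(2b)$. Write
$$\mathcal R_x=(t-h)\Pi+\mathcal S+\mathcal E,\tag{9}$$
where $\Pi$ is the projection onto constants, $\mathcal S$ has kernel $h-J$, and $\mathcal E$ has kernel $J-J_x$. Then $a_k=\langle1,\mathcal S^k1\rangle$ and $a_1=0$.

*Step 1: operator bounds.* Since $J'(d)=\sum_r r^{-2}e^{-d/r}\le C\min(1,1/d)$,
$$|J(b\Delta)-J(b)|\le C\min\big(b|\Delta-1|,|\log\Delta|\big).$$
The Hilbert–Schmidt norm of $\mathcal S$ is the standard deviation of $J(b\Delta)$. Thus $\|\mathcal S\|\le C\min(b,1)\le Ce^{-M}$, which gives the bound on $a_k$.

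Let $\omega(s)=s\log(e+1/s)$. This function is increasing, and $\omega(as)\le(1+a)\omega(s)$. Both $\delta x^r$ and $(1-x^r)/r$ are at most $2\delta/(1+\delta r)$. Comparing sums with an integral gives
$$\max\Big\{J(d)-J_x(d),\ \delta\sum_{r\ge1}x^r(1-e^{-d/r})\Big\}\le2\int_0^\infty\frac{\min(1,\delta d/s)}{1+s}\,ds\le4\omega(\delta d).\tag{10}$$
With $\varepsilon=(1+b)\delta$, it follows that $\|\mathcal E\|\le C\omega(\varepsilon)$.

*Step 2: the size of $\delta$.* Since $e^h\asymp1+b$, we have $t-h=\log(1/\varepsilon)+O(1)$. For any $x$ with $\varepsilon\le1$, (9) therefore gives $\|\mathcal R_x\|=\log(1/\varepsilon)+O(1)$. As $\|\mathcal R_x\|$ increases with $x$, it is $O(1)$ when $\varepsilon\ge1$. From now on take $x=q/\theta$. We obtain, for all $p$ and $M$,
$$\min(\varepsilon,1)\asymp e^{-K}.\tag{11}$$

*Step 3: the expansion of $\delta$.* Let $K\ge K_0$, with $K_0$ large. Then $\omega(\varepsilon)=O(Ke^{-K})$. By (8) and (9),
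$$\varphi=(t-h)(K-\mathcal S-\mathcal E)^{-1}1.$$
Since $t-h=K+O(1)$, we get $\|\varphi\|_{L^2(\mu)}\le2$. Taking the scalar product with $1$ and using the resolvent identity,
$$\frac1{t-h}=\langle1,(K-\mathcal S)^{-1}1\rangle+O(\|\mathcal E\|K^{-2}).$$
Expanding the resolvent and inverting,
$$\log\frac1\delta=h+\frac K{1+\sum_{k\ge2}a_kK^{-k}}+O(Ke^{-K}).\tag{12}$$

*Step 4: the speed.* By Cauchy–Schwarz and $\|\varphi\|\le2$, we have $\mathbf E|\xi|^2\le Cb$ and $\mathbf E\omega(\delta d)\le C\omega(\varepsilon)$. So (10) gives
$$\delta I_0=1+O(\omega(\varepsilon)).$$
The coefficient of $x^n$ in $I_1$ is $n/3+O(1+b)$, so $\delta^2I_1=\frac13+O(\varepsilon)$. Finally, $\delta^2I_2\le\delta^2t^2=O(\delta)$. Therefore
$$v^{\rm ann}=3\delta\,\big(1+O(Ke^{-K})\big),$$
and (12) completes the proof. $\square$

### Proof of Theorem 2

The measures $\mu$ are tight, and $t\ge K\to\infty$. Integrate (8) against $\mu$, and use $K\ge\langle1,\mathcal R_x1\rangle$. With double integrals taken against $\mu\otimes\mu$,
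$$t-K=\iint J_x(|z-z'|^2)\varphi(z')\le\iint J_x\le\iint J=\mathbf EH(B+B').\tag{13}$$
Since $J_x/t\le\min(1,J/t)$, tightness gives $t/K\to1$. As $\varphi\le t/K$ and $\varphi$ has mean $1$, it follows that $\|\varphi-1\|_{L^1(\mu)}\to0$.

Also $J_x\to J$ locally uniformly. So for every fixed $a>0$,
$$t-K\ge\iint\min(J,a)-o(1).\tag{14}$$
Given $B$ and $B'$, the variable $|z-z'|^2$ is exponential with mean $B+B'$, and $J(d)\le C\log(1+d)$. Uniform integrability of $\log(1+B)$ thus implies that of $J$. In that case (13) and (14) give
$$t-K=\mathbf EH(B+B')+o(1).$$
If the law of $B$ is fixed, they give $t-K\to\mathbf EH(B+B')$, whether this is finite or infinite. It is finite exactly when $\mathbf E\log(1+B)<\infty$, which is the stated condition on $Y$.

It remains to prove $v^{\rm ann}\sim3e^{-t}$. Eventually $\sigma\le2\mu$. By tightness, $\mathbf Ee^{-d/n}\to1$ as $n\to\infty$, uniformly along the sequence. Moreover,
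$$|z|^2\int e^{-|z-z'|^2/n}\gamma_{B'}(z')=n|z|^2\gamma_{n+B'}(z)\le n\min(1,|z|^2/n).$$
Hence $\mathbf E[|\xi|^2e^{-d/n}]=o(n)$, again uniformly. It follows that $\delta I_0\to1$, $\delta^2I_1\to\frac13$ and $\delta^2I_2\to0$. $\square$

## 5. High obstacles and the crossover

In the Bernoulli case substitute $z=\sqrt b\,\zeta$. Then $\mathcal R_x$ acts on the fixed space $L^2(\gamma_1)$, with kernel $t-J_x(b\Delta)$, where $\Delta=|\zeta-\zeta'|^2$. We prove a complex-analytic form of Theorem 1(b), which is also needed in Section 7. Let
$$\Omega_a=\{t\in\mathbb C:\operatorname{dist}(t,[0,\infty))<a\}.$$

**Proposition 9.** There are $b_0>0$ and a holomorphic function $\Psi(b,K)$ on $\{|b|<b_0\}\times\Omega_{1/20}$ such that $\Psi=1/v^{\rm ann}$ for positive $b,K$, and
$$\Psi(b,K)=F(K)+O(|b\,e^K|).$$

*Proof.* Let $t\in\Omega_{1/10}$ and $x=1-e^{-t}$. Then
$$1-|x|^2=|e^{-t}|\,\big(2\cos(\operatorname{Im}t)-|e^{-t}|\big),$$
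so $1-|x|\ge c|e^{-t}|$. Also $|x/t|\asymp1/(1+|t|)$, and $|J_x(b\Delta)|\le C|xb|\Delta e^{|b|\Delta}$. For small complex $b$, the operator $t^{-1}\mathcal R_x$ is therefore holomorphic in $(b,t)$, and in Hilbert–Schmidt norm
$$t^{-1}\mathcal R_x=\Pi+O\Big(\frac{|b|}{1+|t|}\Big).$$

The Riesz projection gives a holomorphic simple eigenvalue $\alpha(b,t)=1+O(|b|/(1+|t|))$, with a holomorphic eigenfunction $\varphi=1+O(|b|)$ of mean $1$. Substituting this into the eigenvalue equation and using the kernel bound gives
$$\int(1+|\zeta|^2)|\varphi-1|^2\gamma_1=O(|b|^2).$$

We have $t\alpha(b,t)=t+O(|b|)$. For $K\in\Omega_{1/20}$, apply Rouché's theorem on the circle $|t-K|=1/40$. The equation $t\alpha(b,t)=K$ has a unique solution, which is holomorphic and satisfies $t=K+O(|b|)$. For positive $b,K$ it is the $t$ of Proposition 8.

The rescaled formulas for $I_0/x$, $I_1/x$ and $I_2/x$ now define holomorphic functions, and
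$$\frac{I_0}x=\sum_{n\ge1}x^{n-1}(1+O(|b|))=e^t(1+O(|b|)),$$
$$\frac{I_1+I_2}x=\sum_{n\ge1}x^{n-1}\Big(\frac{n^2-1}{3n}+O(|b|)\Big)+\frac tx(1+O(|b|))=e^tF(t)+O(|be^t|).$$
Let $\Psi=(I_1+I_2)/I_0$. Since $|F|+|F'|\le C|e^t|$ on $\Omega_{1/10}$, the estimate follows. $\square$

Theorem 1(b) follows, because $F(K)\ge e^K/3$ for $K>0$.

### Proof of Theorem 1(c)

Here $b\to\infty$. Since $\theta\le1$, we have $b\delta\le bp\le1/K$. By (11), $b\delta$ is also bounded away from $0$. Pass to a subsequence along which $b\delta\to\eta\in(0,\infty)$.

The rescaled kernel is a Riemann sum. For $\Delta>0$,
$$\sum_{r\ge1}\frac{x^re^{-b\Delta/r}}r\longrightarrow\int_0^\infty e^{-\eta s-\Delta/s}\,\frac{ds}s.$$
It is bounded by $\sum_rx^r\min(1/r,1/(b\Delta))$, and so by a constant depending on $K_*$ times $1+\log_+(1/\Delta)$. The operators thus converge in Hilbert–Schmidt norm. The limit has a positive kernel, so its top eigenvalue $K_*$ is simple. Hence $\varphi$ converges in $L^2(\gamma_1)$ to the corresponding eigenfunction $\varphi_*$.

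Put
$$\Phi_*=K_*\varphi_*=\int_0^\infty e^{-\eta s}\,\gamma_s*(\varphi_*\gamma_1)\,ds.$$
Since $\partial_s\gamma_s=\frac14\nabla^2\gamma_s$, this is a positive $L^2$ solution of
$$(\eta-\tfrac14\nabla^2)\Phi_*=K_*^{-1}e^{-|\zeta|^2}\Phi_*.$$
It is therefore the ground state.

The sums $I_0/b$ and $I_1/b^2$ are also Riemann sums. Dominated convergence and the Gaussian product identity in the proof of Proposition 8 give
$$I_0/b\to\int\Phi_*^2,\qquad I_1/b^2\to2\int|\zeta|^2\Phi_*^2.$$
Finally, $I_2\le t^2/K=o(b^2)$ and $2b\sim1/M$. The resulting limit of $v^{\rm ann}/M$ does not depend on the subsequence. $\square$

## 6. Weak potentials

### Proof of Theorem 3

By (6), it suffices to treat $v^{\rm ann}$. Let $A^0$ be the transfer matrix of the constant potential $\lambda$. Define $u\in(0,1)$ by $u+1/u=2e^\lambda$, so that $1-u\sim\sqrt{2\lambda}$.

*The spectrum of $A^0$.* Row $i$ of the matrix $u^{j-i-1}A^0_{ij}$ is the law of a sum of $i+1$ independent geometric variables of mean $u^2$. This matrix maps $j^k$ to a polynomial in $i$ of degree $k$, with leading coefficient $u^{2k}$. It is self-adjoint on $\ell^2(u^{2i})$, where polynomials are dense. Hence $A^0$ has an orthonormal eigenbasis $(e_k)$ with eigenvalues $u^{2k+1}$, and
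$$(e_0)_i=\sqrt{1-u^2}\,u^i,\qquad Ne_0=m_0e_0+s_0e_1,\qquad m_0=\frac{u^2}{1-u^2},\quad s_0=\frac u{1-u^2}.$$
Both $m_0$ and $s_0$ are asymptotic to $(8\lambda)^{-1/2}$. Put $\Lambda=1+\sqrt\lambda N$. The moments of the geometric law give $\|\Lambda^2e_0\|+\|\Lambda^2e_1\|\le C$.

*Comparison of $A$ with $A^0$.* Cauchy–Schwarz and the moments of the rows of $P$ show that, for $l=1,2$,
$$|Q_{ij}|\le\big(1+\sqrt\lambda(i+j+1)\big)^lP_{ij}\ \text{ for all }i,j\quad\Longrightarrow\quad\|Qg\|\le C\|\Lambda^lg\|.\tag{15}$$
By Jensen's inequality and the hypothesis,
$$0\le L(n)-e^{-\lambda n}\le\mathbb E[nV\min(1,nV)]\le o(\sqrt\lambda)\,(1+\sqrt\lambda\,n)^2,$$
uniformly in $n$. Thus $\theta\ge u$, and
$$\|(A-A^0)g\|\le o(\sqrt\lambda)\,\|\Lambda^2g\|.\tag{16}$$

Take $R=\lceil5/\sqrt\lambda\rceil$. Then $L(R)=1-(5+o(1))\sqrt\lambda$, so eventually $q\le L(R)\le u^2-\sqrt\lambda$. Let $g$ be a real unit eigenvector of $A$ with eigenvalue $\vartheta\ge u^2$. Lemma 6 gives $\|\Lambda^2g\|\le C$, so $\|(A^0-\vartheta)g\|=o(\sqrt\lambda)$ by (16).

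Since $u^2-u^3\asymp\sqrt\lambda$, this forces $g=\pm e_0+o(1)$ and $\vartheta=u+o(\sqrt\lambda)$. There cannot be two orthogonal such vectors. Therefore
$$\theta=u+o(\sqrt\lambda),\qquad A\le u^2\ \text{ on }f^\perp,\qquad\|\Lambda(f-e_0)\|\to0.\tag{17}$$
The last claim uses $\|\Lambda g\|^2\le\|g\|\,\|\Lambda^2g\|$ with $g=f-e_0$. It implies $m\sim m_0$. By Proposition 7, $v^{\rm ann}\sim\sqrt{2\lambda}$. $\square$

### Proof of Theorem 1(d)

Note that $p=1/(1+bK)$ and $\hat M\asymp1/(1+b)\asymp e^{-H(2b)}$. If $K\ge K_0$, then $p\le C\hat M$, and part (a) gives the claim.

If $K<K_0$, then $\hat M\le Cp$, and we must show $v^{\rm ann}\asymp\sqrt{p\hat M}$. The upper bound follows from (6). The lower bound follows from part (b) when $M\ge M_0$, and from Theorem 3 when $M/p$ is small.

In the remaining case, $M\le M_0$ and $M\asymp p$. Then $\theta\ge A_{00}\ge c$, so (11) gives $\theta-q=\theta\delta\ge cM$. For $R=\lceil C/M\rceil$ with $C$ large,
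$$\theta-L(R)=\theta-q-pe^{-MR}\ge cM/2.$$
Lemma 6 gives $m\le\|N^2f\|^{1/2}\le C/M$, as required. $\square$

## 7. The single maximum

We work in the Bernoulli case. A dot denotes $\partial/\partial M$ at fixed $p$.

**Lemma 10.** The functions $m$ and $\dot m$ are continuous on $(0,1]\times(0,\infty)$. Moreover, $\dot m<0$ whenever $M\le cp$.

*Proof.* The operator
$$A=(1-p)P+p\,e^{-M(N+1/2)}Pe^{-M(N+1/2)}$$
is norm-smooth in $(p,M)$, and $\theta$ is simple and isolated. So $f$ is smooth in $\ell^2$. By Lemma 6, $\|N^2f\|$ is locally bounded, and hence $Nf$ is continuous. For two parameter values, $m'-m=\langle f'-f,N(f'+f)\rangle$. Thus $\dot m=2\langle\dot f,Nf\rangle$, which is continuous.

Now let $M/p\to0$, and use the notation of Section 6 with $\lambda=pM$. Then $M=o(\sqrt\lambda)$ and
$$M\dot L(n)=-\lambda ne^{-Mn}=-\lambda ne^{-\lambda n}+O(M\lambda n^2).$$
By (15) and (17), with errors measured in $\ell^2$,
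$$M\dot Af=-\lambda(NA^0+A^0N+A^0)e_0+o(\sqrt\lambda)=-\sqrt{\lambda/2}\,(e_0+e_1)+o(\sqrt\lambda).$$
Differentiating $Af=\theta f$ gives $(\theta-A)\dot f=\dot Af-\langle f,\dot Af\rangle f$. Hence
$$(\theta-A)M\dot f=-\sqrt{\lambda/2}\,e_1+o(\sqrt\lambda).$$
By (16) and (17), also $(\theta-A)e_1=\sqrt{8\lambda}\,e_1+o(\sqrt\lambda)$.

The vector $g=M\dot f+e_1/4$ therefore satisfies $(\theta-A)g=o(\sqrt\lambda)$ and $\langle f,g\rangle=o(1)$. The spectral gap in (17) gives $g\to0$. Consequently $M\dot m\sim-s_0/2<0$. $\square$

**Proof of Theorem 4(b).** Let $\kappa=(1-p)/p$. As $M$ increases, $(b,K)$ moves along the hyperbola $bK=\kappa$. Differentiation with respect to $\log(e^M-1)$ is the operator
$$\mathsf D=K\partial_K-b\,\partial_b.$$

At $p=1$ we have $1+2m=(1+u^2)/(1-u^2)=(1-e^{-2M})^{-1/2}$. By continuity,
$$\Psi(b,0)=\frac{1+2b}{\sqrt{1+4b}}=1+2b^2+O(b^3).$$
Also $\Psi(0,K)=F(K)=1+\frac29K^2+O(K^3)$. The mixed term $bK$ is annihilated by $\mathsf D$. Hence, near the origin,
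$$\mathsf D\Psi=\tfrac49K^2-4b^2+O(b^3+K^3),\qquad\mathsf D^2\Psi=\tfrac89K^2+8b^2+O(b^3+K^3).\tag{18}$$

Fix a small $\eta>0$, and then take $\kappa<\eta^2$ sufficiently small. The hyperbola passes through three regions, in this order.

1. **$b\ge\eta$.** Here $\dot m<0$. For $M\le c/2$ this is Lemma 10. On the remaining compact range of $M$, it follows from the continuity of $\dot m$ and its negativity at $p=1$.

2. **$b\le\eta$ and $K\le\eta$.** Here $\mathsf D^2\Psi>0$ by (18).

3. **$K\ge\eta$.** Proposition 9 and Cauchy's estimates give
$$\mathsf D\Psi=KF'(K)+O\big(b(1+K)e^K\big).$$
Since $3F=e^K-K+K\coth(K/2)$, we have $3F'\ge e^K-1$. As $b\le\kappa/\eta$, it follows that $\mathsf D\Psi>0$.

Thus $1/v^{\rm ann}$ has exactly one critical point $M^*$. It decreases strictly before $M^*$ and increases strictly afterwards.

The point $M^*$ lies in the second region. There (18) and $\mathsf D\Psi=0$ give $K\asymp b$, so both are of order $\sqrt\kappa$. A second use of (18) gives $K\sim3b$. Hence $b\sim\sqrt{\kappa/3}$ and $e^{M^*}\sim1/(2b)\sim\sqrt{3/(4(1-p))}$. $\square$
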